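\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{defi}[lem]{Definition}
\newtheorem{prop}[lem]{Proposition}
\newenvironment{proof}{\par\noindent{\sc Proof.} }{\hfill$\square$\par\medbreak}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\Rp}{Re}
\DeclareMathOperator{\dist}{dist}

\title{Rellich inequalities in arbitrary bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the weighted Rellich inequalities for $L=\Delta+c\frac{x}{|x|^2}\cdot\nabla-\frac{b}{|x|^2}$, under Dirichlet conditions, in every bounded domain of $\R^N$ containing the origin, for all $1\le p\le\infty$ and all real $b,c$. No regularity of the boundary is required. The admissible weights are the same in all such domains if and only if $D=b+(N-2+c)^2/4$ satisfies $D\ge0$ when $N\ge3$, and $D\ge-1/4$ when $N=2$. Below these thresholds we determine all the sets of admissible weights that occur.
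\end{abstract}

\tableofcontents

\section{Introduction}
This paper deals with the operator
\begin{equation*}
Lu=\Delta u+c\frac{x}{|x|^2}\cdot\nabla u-\frac{b}{|x|^2}u,\qquad b,c\in\R,
\end{equation*}
in a bounded domain $\Omega\subset\R^N$, $N\ge2$, which contains the origin, and with the inequalities
\begin{equation}\label{R}
\||x|^\alpha Lu\|_p\ge C\||x|^{\alpha-2}u\|_p,\qquad C>0,
\end{equation}
for functions that vanish on $\partial\Omega$. We find the exponents $\alpha$ for which \eqref{R} is true, with no further assumption on $\Omega$, $b$, $c$ or $1\le p\le\infty$. The answer is expressed through the numbers
\[
D=b+\Bigl(\frac{N-2+c}{2}\Bigr)^2,\qquad \alpha_p=N\Bigl(\frac12-\frac1p\Bigr)+1+\frac c2,\qquad \lambda_k=k(N-2+k).
\]

The case $L=\Delta$, $p=2$, $\alpha=0$ in the whole space is due to Rellich \cite{Rel56}. Other exponents and weights were treated by Okazawa \cite{Ok}, Davies and Hinz \cite{DH} and Mitidieri \cite{Mit}. Caldiroli and Musina \cite{CM} found all admissible $\alpha$ for the Laplacian in $L^2$. For general $L$ and $p$, Metafune, Sobajima and Spina \cite{MSS} proved that \eqref{R} holds in $\R^N$ exactly when $\alpha\ne\alpha_p\pm\Rp\sqrt{D+\lambda_k}$ for all $k\in\N_0$.

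Musina \cite{Mus} observed that a boundary produces further obstructions. These do not arise for functions which vanish there together with their gradient, a setting for which we refer to the recent paper \cite{CM26}. The work closest to ours is that of Metafune, Negro, Sobajima and Spina \cite{MNSS}. They showed that, in a ball centred at the origin, \eqref{R} is equivalent to
\begin{equation}\label{ball}
\alpha<\alpha_p+\Rp\sqrt D\qquad\text{and}\qquad \alpha\ne\alpha_p-\Rp\sqrt{D+\lambda_k}\quad\forall\,k\in\N_0 .
\end{equation}
Their main theorem \cite[Section 5.2]{MNSS} gives the same equivalence in $\Omega$ under three hypotheses: $\partial\Omega$ is $C^{2,\beta}$, $1<p<\infty$ and $D\ge0$. The last one provides the positive Green function on which their proof rests.

We remove the first two hypotheses and settle the role of the third. Put
\begin{equation*}
D_N=-\frac14\quad\text{if }N=2,\qquad D_N=0\quad\text{if }N\ge3 .
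\end{equation*}
If $D\ge D_N$, then \eqref{R} is equivalent to \eqref{ball} in every bounded domain containing the origin, for all $1\le p\le\infty$. If $D<D_N$, then either the same is true in $\Omega$, or \eqref{R} is equivalent to
\begin{equation}\label{trapped}
\alpha<\alpha_p-\sqrt{D+\lambda_n}\qquad\text{and}\qquad \alpha\ne\alpha_p-\sqrt{D+\lambda_k}\quad\forall\,k>n ,
\end{equation}
where $n$ is an integer which depends only on $\Omega$ and $D$ and satisfies $D+\lambda_n>0$. All these possibilities occur: for every $D<D_N$ and every such $n$ we construct a smooth domain, diffeomorphic to a ball, in which \eqref{trapped} is the correct condition. The threshold $D_N$ is therefore optimal in every dimension, and below it there is no pair $(p,\alpha)$ for which \eqref{R} holds in all smooth bounded domains.

The second alternative is nevertheless exceptional. In a given domain it occurs only for a set of values of $D$ without finite accumulation points, and this set is empty for star-shaped domains and for generic smooth ones. Best constants are not studied here.

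\smallskip
Our method is to regard $\Omega\setminus\{0\}$ as a subdomain of the cylinder $\R\times S^{N-1}$ and to replace Green function estimates by compactness. For smooth boundaries and $1<p<\infty$ this is the classical approach of Kondrat'ev \cite{Kon} and of Lockhart and McOwen \cite{LM}. It shows that the only obstruction besides those of the ball is an eigenvalue $-D$ of the Dirichlet Laplacian of this subdomain, necessarily embedded in the continuous spectrum.

Several facts on such eigenvalues are known in regular settings, and we adapt them. They do not accumulate \cite{Don,CZ}. They are absent under a condition of star-shapedness, by a theorem which goes back to Rellich \cite{Rel43}, see also \cite{CD}; our proof needs no boundary regularity. They disappear under generic perturbations by Fermi's golden rule, see \cite{CdV,AHM}. The new spectral results are the lower bound $1/4$ in the plane and the construction of domains with a prescribed eigenvalue and a prescribed rate of decay of the eigenfunction. Embedded eigenvalues in waveguides were constructed by Witsch \cite{Wit}. The idea of keeping one by tuning finitely many parameters of the boundary is found in Nazarov \cite{Naz}, and Cardone and Khrabustovskyi \cite{CK} tune resonators to prescribe discrete eigenvalues. We use several resonators with the same frequency, placed so that their contributions to all spherical harmonics of low degree cancel.

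\smallskip
The paper is arranged as follows. Section 2 contains the meaning of the boundary condition, the change of variables and two kinds of counterexamples. Section 3 is devoted to the eigenvalues. The Rellich inequalities are proved in Section 4, where the main results are Theorems \ref{criterion} and \ref{main}.

\bigskip
\noindent\textbf{Notation.} A domain is a connected open set, $B$ is the unit ball and $\N_0=\N\cup\{0\}$. We write $S=S^{N-1}$ and denote its Laplace--Beltrami operator by $\Delta_0$. The orthogonal projection onto the spherical harmonics of degree $k$ is $\Pi_k$, and $\Pi_{<n}=\sum_{k<n}\Pi_k$. We set $Z=\R\times S$, $Z_\pm=\{(t,\omega)\in Z:\pm t>0\}$, $\Delta_Z=\partial_t^2+\Delta_0$ and $\kappa_k=\sqrt{D+\lambda_k}$, with $\Rp\kappa_k\ge0$. Functions in $H^1_0$ of an open set are extended by zero, and $(\cdot,\cdot)$ is the scalar product of $L^2(Z)$. The first two Dirichlet eigenvalues of a bounded domain $U$ of $Z$ or of $S$ are $\mu_1(U)<\mu_2(U)$. The outer normal is $\nu$.

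\section{Basic results and methods}
From now on $\Omega$ is a bounded domain containing $0$, and $Lu$ is taken in the sense of distributions in $\Omega\setminus\{0\}$. Since traces on $\partial\Omega$ may not exist, we impose the boundary condition through Green's formula. Let
\begin{align*}
{\cal D}(\Omega)&=\{\phi\in H^1_0(\Omega):\ \phi=0\text{ near }0,\ \ \phi,\,L\phi\in L^\infty(\Omega)\},\\
D_{p,\alpha}(\Omega)&=\Bigl\{u:\ |x|^{\alpha-2}u,\ |x|^\alpha Lu\in L^p(\Omega),\\
&\hspace{15ex}\int_\Omega(uL\phi-\phi Lu)|x|^c\,dx=0\quad\forall\,\phi\in{\cal D}(\Omega)\Bigr\}.
\end{align*}
Then ${\cal D}(\Omega)\subset D_{p,\alpha}(\Omega)$. We shall prove all inequalities in the larger class and find all counterexamples in the smaller one, so the results hold for any class between the two. If $\partial\Omega$ is $C^{2,\beta}$ and $1<p<\infty$, the integral condition says that $u$ is $W^{2,p}$ near $\partial\Omega$ and has zero trace, as in \cite{MNSS}. One implication is Green's formula, and the other follows from \eqref{local} below and elliptic regularity.

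Put
\[
x=e^{-t}\omega,\qquad u(x)=|x|^{-\frac{N-2+c}{2}}w(t,\omega),\qquad M=\{(t,\omega)\in Z:\ e^{-t}\omega\in\Omega\}.
\]
The set $M$ is connected, since $N\ge2$. Dilations of $\Omega$ are translations of $M$ and do not affect \eqref{R}. We may therefore assume that, for some $T>0$,
\[
Z_+\subset M\subset\{t>-T\}.
\]
We write
\[
\delta=\alpha_p-\alpha,\qquad \|w\|_{p,\delta}=\|e^{\delta t}w\|_{L^p}.
\]
From $r^2L=\bigl(r\partial_r+\frac{N-2+c}2\bigr)^2+\Delta_0-D$ we see that \eqref{R} is the same as
\begin{equation}\label{RZ}
\|(\Delta_Z-D)w\|_{p,\delta}\ge C\|w\|_{p,\delta}.
\end{equation}
The two classes become
\begin{align*}
{\cal D}(M)&=\{v\in H^1_0(M):\ v=0\text{ for large }t,\ \ v,\,\Delta_Zv\in L^\infty(M)\},\\
X_{p,\delta}&=\Bigl\{w:\ \|w\|_{p,\delta}+\|\Delta_Zw\|_{p,\delta}<\infty,\ \int_M(w\Delta_Zv-v\Delta_Zw)=0\ \ \forall\,v\in{\cal D}(M)\Bigr\}.
\end{align*}
The second is a Banach space under the graph norm.

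We call $w\in C^\infty(M)$ a \emph{Dirichlet solution} if $\Delta_Zw=Dw$ and $\chi w\in H^1_0(M)$ for every smooth $\chi=\chi(t)$ vanishing for large $t$. Such a function is real analytic in $M$. It is bounded on each set $\{t<R\}$ by \cite[Theorem 8.25]{GT}, which holds in arbitrary open sets.

The first counterexample below is that of \cite[Example 2.3]{MNSS}.

\begin{prop}\label{counter}
Let $1\le p\le\infty$. Inequality \eqref{RZ} fails in ${\cal D}(M)$ in each of the following cases:
\begin{itemize}
\item[(i)] $\delta=\pm\Rp\kappa_k$ for some $k\in\N_0$;
\item[(ii)] for some $\beta>\delta$ there is a Dirichlet solution $w\ne0$ with $|w|+|\nabla w|=O(e^{-\beta t})$ as $t\to\infty$.
\end{itemize}
\end{prop}
\begin{proof}
(i) Take $v_R=\varphi(t/R)e^{\mp\kappa_kt}Y(\omega)$, where $0\ne\varphi\in C_c^\infty(1,2)$ and $Y\ne0$ is a spherical harmonic of degree $k$. Then $\|(\Delta_Z-D)v_R\|_{p,\delta}\le CR^{-1}\|v_R\|_{p,\delta}$ for $R\ge1$.

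(ii) Take $v_R=\chi(t-R)w$, where $\chi$ is smooth, $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. For large $R$ we have $v_R\in{\cal D}(M)$ and $\|(\Delta_Z-D)v_R\|_{p,\delta}\le Ce^{(\delta-\beta)R}$, while $\|v_R\|_{p,\delta}$ stays away from zero.
\end{proof}

\section{The operator $\Delta_Z$ on $M$}
All functions in this section are real valued. By an eigenfunction of $M$ with eigenvalue $E$ we mean a nonzero $w\in H^1_0(M)$ with $-\Delta_Zw=Ew$. Multiplying by $w$ we see that $E>0$.

\subsection{Behaviour of the solutions at infinity}

\begin{lem}\label{order}
Let $w\ne0$ be a Dirichlet solution. Then $w$ is an eigenfunction, with eigenvalue $-D$, if and only if $\Pi_kw(t,\cdot)\to0$ as $t\to\infty$ for every $k$. In this case there is an integer $n\ge1$, called the \emph{order} of $w$, such that $D+\lambda_n>0$, $\Pi_{<n}w=0$ in $Z_+$ and
\begin{gather}
\|w(t,\cdot)\|_{L^2(S)}\le e^{-\kappa_nt}\|w(0,\cdot)\|_{L^2(S)},\qquad t\ge0,\label{decay}\\
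w(t,\omega)=e^{-\kappa_nt}Y(\omega)+O(e^{-\kappa_{n+1}t}),\qquad t\to\infty.\label{asympt}
\end{gather}
Here $Y\ne0$ is a spherical harmonic of degree $n$, and \eqref{asympt} can be differentiated.
\end{lem}
\begin{proof}
For $t>0$ the function $\Pi_kw$ solves $y''=(D+\lambda_k)y$. If it is square integrable or tends to zero, then it vanishes when $D+\lambda_k\le0$, and it equals $e^{-\kappa_kt}\Pi_kw(0,\cdot)$ otherwise. Suppose that this holds for all $k$. Since $w$ is analytic and $M$ is connected, there is a first $n$ with $\Pi_nw\not\equiv0$ in $Z_+$. Parseval's identity gives \eqref{decay}, and also \eqref{asympt} in the norm of $L^2(S)$. Interior estimates then give \eqref{asympt} pointwise, with derivatives. Hence $w\in H^1_0(M)$. Finally $D<0<D+\lambda_n$, so that $n\ge1$.
\end{proof}

\begin{prop}\label{finite}
Every bounded interval contains finitely many eigenvalues of $M$, counted with multiplicity.
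\end{prop}
\begin{proof}
Let $F$ be the linear span of the eigenfunctions with eigenvalue in $[\lambda_{n-1},\lambda_n)$, and let $w\in F$. By orthogonality $\int_M|\nabla w|^2\le\lambda_n\int_Mw^2$. By Lemma \ref{order}, $\Pi_{<n}w=0$ in $Z_+$, so that $\int_{Z_+}|\nabla_\omega w|^2\ge\lambda_n\int_{Z_+}w^2$. Subtracting,
\[
\int_{Z_-}|\nabla w|^2+\int_{Z_+}|\partial_tw|^2\le\lambda_n\int_{Z_-}w^2 .
\]
Thus the restriction to $(-T,0)\times S$ is injective on $F$, and the $H^1$ and $L^2$ norms are equivalent on its range. The embedding being compact, $\dim F<\infty$.
\end{proof}

Eigenfunctions of different orders are linearly independent, so the following definition makes sense.

\begin{defi}
The \emph{exceptional set} ${\cal E}(\Omega)\subset(-\infty,0)$ consists of those $D$ for which $-D$ is an eigenvalue of $M$. For $D\in{\cal E}(\Omega)$, $n_\Omega(D)$ is the largest order of a corresponding eigenfunction.
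\end{defi}

We shall use twice a form in which the harmonics of low degree are penalized. For $n\ge1$ with $D+\lambda_n>0$ and $w,v\in H^1_0(M)$ let
\begin{equation}\label{form}
\q(w,v)=\int_M(\nabla w\cdot\nabla v+Dwv)+\lambda_n\int_{Z_+}\Pi_{<n}w\,\Pi_{<n}v .
\end{equation}
Since $\int_S(|\nabla_\omega v|^2+\lambda_n|\Pi_{<n}v|^2)\ge\lambda_n\int_Sv^2$, there is $c_0>0$, independent of $M$, such that
\begin{equation}\label{garding}
\q(v,v)\ge c_0\|v\|^2_{H^1(Z_+)}+\int_{Z_-}(|\nabla v|^2+Dv^2).
\end{equation}

\begin{lem}\label{zeta}
For every $D\in\R$ there is a Dirichlet solution $\zeta$ such that $\Pi_0\zeta\not\equiv0$ in $Z_+$ and $|\zeta|+|\nabla\zeta|=O(te^{t\Rp\kappa_0})$ as $t\to\infty$.
\end{lem}
\begin{proof}
After a translation we may assume $\{t>-1\}\subset M$. Take in \eqref{form} the least $n\ge1$ with $D+\lambda_n>0$, and let $\ell(v)=\int_Sv(0,\cdot)$. By \eqref{garding}, $\q$ is a compact perturbation of a coercive form. By the Fredholm alternative there is $w\in H^1_0(M)$ such that either $\q(w,\cdot)=0$ and $\ell(w)\ne0$, or $\q(w,\cdot)=\ell$.

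We claim that $y(t)=\int_Sw(t,\cdot)$ does not vanish identically in $(-1,0)$. This is clear in the first case. If it were false in the second, then $y(0)=0$, $y\in L^2$ and $y''=(D+\lambda_n)y$ for $t>0$ would give $y=0$ in $(-1,\infty)$. Then $\ell(v)=\q(w,v)=0$ for all $v=v(t)\in C_c^\infty(-1,\infty)$, which is absurd.

In both cases $w$ solves $\Delta_Zw=Dw$ in $M\cap Z_-$, and $(I-\Pi_{<n})w$ solves the same equation in $\{t>-1\}$. We obtain $\zeta$ from $w$ by replacing $\Pi_kw$, for $k<n$ and $t>0$, with the solution of $y''=(D+\lambda_k)y$ that coincides with it in $(-1,0)$. The bound follows because $D+\lambda_k\le0$ for $1\le k<n$.
\end{proof}

\subsection{Absence of eigenvalues}

\begin{prop}\label{plane}
If $N=2$, every eigenvalue of $M$ is larger than $1/4$. Hence ${\cal E}(\Omega)\subset(-\infty,D_N)$ in all dimensions.
\end{prop}
\begin{proof}
Let $w$ be an eigenfunction with eigenvalue $E$. The harmonic $Y$ in \eqref{asympt} changes sign, so there are connected components $U_\pm$ of $\{\pm w>0\}$ each containing a half-line $(t_0,\infty)\times\{\omega_\pm\}$. Their projections on the $t$ axis are intervals $(\tau_\pm,\infty)$. Changing the sign of $w$ if necessary, we assume $\tau_+\le\tau_-$. Then every circle $\{t\}\times S$ which meets $U_-$ contains an arc of $U_+$.

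The function $v=w\,1_{U_-}$ is locally Lipschitz in $M$, with $\nabla v=1_{U_-}\nabla w$ a.e. Since $|v|\le|w|$, it belongs to $H^1_0(M)$. Using it as a test function we get $\int|\nabla v|^2=E\int v^2$. For almost every $t$ the function $v(t,\cdot)\in H^1(S)$ vanishes on an arc, hence $\int_S|\nabla_\omega v|^2\ge\frac14\int_Sv^2$. As $\int|\partial_tv|^2>0$, we conclude that $E>1/4$.
\end{proof}

\begin{prop}\label{star}
If $\Omega$ is star-shaped with respect to the origin, then ${\cal E}(\Omega)=\emptyset$.
\end{prop}
\begin{proof}
Let $w$ be an eigenfunction with eigenvalue $E$ and put $w_h(t,\omega)=w(t-h,\omega)$. By assumption $w_h\in H^1_0(M)$ for $h\ge0$. Therefore
\[
g(h)=\int_Z(\nabla w\cdot\nabla w_h-Eww_h)
\]
vanishes for $h\ge0$ and, being even, for all $h$. If $\hat w$ is the Fourier transform of $w$ in $t$, then $g$ is, up to a constant, the Fourier transform of the integrable function
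\[
\xi\mapsto\int_S\bigl(|\nabla_\omega\hat w(\xi,\omega)|^2+(\xi^2-E)|\hat w(\xi,\omega)|^2\bigr)\,d\omega .
\]
Hence $\hat w=0$ for $\xi^2>E$, and $w$ is an entire function of $t$ with values in $L^2(S)$. It vanishes for $t<-T$, so $w=0$, a contradiction.
\end{proof}

To formulate genericity, let $\partial\Omega$ be $C^k$, $3\le k<\infty$, and $\overline B\subset\Omega$. Let ${\cal F}$ be the set of all $\theta\in C_b^k(\R^N;\R^N)$ with $\theta=0$ in $B$ and $\|\nabla\theta\|_\infty<1$, an open subset of a Banach space. Put $\Omega_\theta=(I+\theta)(\Omega)$ and let $M_\theta$ be the corresponding subset of $Z$.

\begin{prop}\label{generic}
The set $\{\theta\in{\cal F}:{\cal E}(\Omega_\theta)=\emptyset\}$ is a dense $G_\delta$ in ${\cal F}$.
\end{prop}
\begin{proof}
Fix a compact interval $J\subset[\lambda_{n-1},\lambda_n)$ and let $m(\theta)$ be the number of eigenvalues of $M_\theta$ in $J$, with multiplicity. Countably many such intervals cover $[0,\infty)$, so by Baire's theorem it suffices to show that $\{m=0\}$ is open and dense.

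Let $\theta_i\to\theta$ and pull back to $M_\theta$ normalized eigenfunctions of $M_{\theta_i}$ with eigenvalues in $J$. They are bounded in $H^1$ and, by \eqref{decay}, they decay exponentially in $L^2(S)$, uniformly in $i$. A subsequence thus converges, weakly in $H^1$ and strongly in $L^2$, to an eigenfunction of $M_\theta$ with eigenvalue in $J$. Orthonormality is preserved in the limit. So $m$ is upper semicontinuous and $\{m=0\}$ is open.

Let $\theta$ minimize $m$ in a given open subset of ${\cal F}$. Then $m$ is constant near $\theta$, and we must show that $m(\theta)=0$. Suppose that $E\in J$ is an eigenvalue of $M_\theta$, with eigenspace $F$. Take $\zeta$ from Lemma \ref{zeta} with $D=-E$. Subtracting an element of $F$ we may assume $\int\zeta w=0$ for all $w\in F$. This does not change $\Pi_0\zeta$ in $Z_+$, so $\zeta\ne0$.

Let $\Phi_\eps$ be the flow of a smooth vector field $\Xi$ with compact support in $Z_-$. Denote by $\mathfrak a_\eps$ and $\mathfrak b_\eps$ the Dirichlet form and the $L^2$ product of $\Phi_\eps(M_\theta)$, pulled back to $M_\theta$. Their coefficients are smooth in $\eps$, and independent of $\eps$ in $Z_+$. Since $m$ is constant, along a sequence $\eps\to0$ the limits described above contain a basis of $F$. Let $w$ be an element of this basis, with $w_\eps\to w$ and eigenvalues $E_\eps\to E$. For $v=w$ and, thanks to the exponential decay, for $v=\zeta$, we have
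\[
\mathfrak a_\eps(w_\eps,v)=E_\eps\mathfrak b_\eps(w_\eps,v),\qquad \mathfrak a_0(w_\eps,v)=E\,\mathfrak b_0(w_\eps,v).
\]
Subtracting, and denoting by a dot the derivative at $\eps=0$, we get
\[
\frac{E_\eps-E}{\eps}\,\mathfrak b_\eps(w_\eps,v)\longrightarrow(\dot{\mathfrak a}-E\dot{\mathfrak b})(w,v)=-\int_{\partial M_\theta}(\Xi\cdot\nu)\,\partial_\nu w\,\partial_\nu v .
\]
The last equality is Hadamard's integration by parts, valid as $w,v$ are $C^2$ up to the boundary. The choice $v=w$ shows that $(E_\eps-E)/\eps$ is bounded. Since $\mathfrak b_\eps(w_\eps,\zeta)\to\int w\zeta=0$, the boundary integral vanishes for $v=\zeta$. By linearity this holds for all $w\in F$, and $\Xi$ is arbitrary. Hence $\partial_\nu w\,\partial_\nu\zeta=0$ on $\partial M_\theta$. For $0\neq w\in F$, one of $w,\zeta$ then has zero Cauchy data on an open part of the boundary and vanishes identically, a contradiction.
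\end{proof}

\subsection{Domains with a prescribed eigenvalue}

\begin{teo}\label{construction}
Let $D<D_N$ and let $n$ satisfy $D+\lambda_n>0$. There is a bounded $C^\infty$ domain $\Omega\ni0$, with $\overline\Omega$ diffeomorphic to $\overline B$, such that $D\in{\cal E}(\Omega)$ and $n_\Omega(D)=n$.
\end{teo}
\begin{proof}
Put $E=-D$. We attach to $Z_+$, through small holes, finitely many cavities whose first eigenvalue is close to $E$, and then adjust their sizes.

\smallskip
\emph{Step 1: the position of the holes.} Fix $\omega_*\in S$ and let $\Sigma(r)=\{\omega\in S:\dist(\omega,\omega_*)>r\}$. Then $\mu_1(\Sigma(r))\to-D_N$ as $r\to0$. Indeed $\mu_1(\Sigma(r))=\pi^2/(2\pi-2r)^2$ if $N=2$, while points have zero capacity in $S$ if $N\ge3$. We can therefore choose $r_0,h>0$ with
\begin{equation}\label{box}
\mu_1(\Sigma(r_0))+\pi^2/h^2<E .
\end{equation}

Let $Y_1,\dots,Y_{m-1}$ be a basis of the range of $\Pi_{<n}$ and let $Y_m\ne0$ be a spherical harmonic of degree $n$. For $\omega_1,\dots,\omega_m\in S$ consider the matrix $A^0=(Y_i(\omega_j))_{i,j}$. Since the $Y_i$ are linearly independent, each of its minors, including the determinant, is a nontrivial analytic function on the connected manifold $S^m$. So all minors are nonzero on an open dense set. We choose the points in this set, and numbers $r_j$, so that
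\[
r_0>\dist(\omega_1,\omega_*)>r_1>\dist(\omega_2,\omega_*)>\dots>\dist(\omega_m,\omega_*)>r_m>0 .
\]
Let $e_m=(0,\dots,0,1)^T$. By Cramer's rule,
\begin{equation}\label{a0}
\text{all the components of } a^0=(A^0)^{-1}e_m\text{ are different from zero.}
\end{equation}

\smallskip
\emph{Step 2: the domains.} Let $P_j=(0,\omega_j)$ and $Q_j=(-2jh,-(2j-1)h)\times\Sigma(r_j)$. By \eqref{box}, $\mu_1(Q_j)<E$. Join $Q_j$ to $P_j$ by the segment $[-(2j-1)h,0]\times\{\omega_j\}$. The closures of the $m$ sets so obtained are pairwise disjoint, because $\omega_i\notin\overline{\Sigma(r_j)}$ for $i>j$. Rounding the edges of $Q_j$ from the outside and thickening the segment, we get smooth domains $R_j$, with $Q_j\subset R_j\subset Z_-$, whose closures are pairwise disjoint and diffeomorphic to $\overline B$. We arrange that $\overline{R_j}$ meets $\{t=0\}$ only at $P_j$ and that $R_j=\{t<-\dist(\omega,\omega_j)^2\}$ near $P_j$.

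Now $\mu_1(R_j)<E$. Shrink $R_j$ inside itself by a smooth isotopy, which fixes a neighbourhood of $P_j$, to a domain of very small volume. The first eigenvalue varies continuously and becomes larger than $E$. We stop when it equals $E$ and still call the domain $R_j$.

Let $R_j(\tau)$ be the image of $R_j$ at time $\tau$ under the flow of a smooth vector field $\Xi_j$. We take $\Xi_j$ supported in a small ball around a point of $\partial R_j\setminus\{P_j\}$, with $\Xi_j\cdot\nu\ge0$ and $\Xi_j\cdot\nu\not\equiv0$ on $\partial R_j$. By Hadamard's formula and Hopf's lemma, $\mu_1(R_j(\tau))$ has negative derivative at $0$. Hence there is $\sigma>0$ such that, for all $j$ and $|\tau|\le\sigma$,
\begin{equation}\label{rooms}
\begin{gathered}
\mu_1(R_j(\sigma))<E<\mu_1(R_j(-\sigma)),\\
\mu_1(R_j(\tau))<E+1,\qquad \mu_2(R_j(\tau))>E .
\end{gathered}
\end{equation}

Near $P_j$ the complement of $Z_+\cup R_j$ is $\{-\dist(\omega,\omega_j)^2\le t\le0\}$, a cusp in the half-plane of the variables $t$ and $\dist(\omega,\omega_j)$. For small $\rho>0$ we cut off its tip so as to leave a smooth boundary. The removed part $K_j\subset Z$ contains $P_j$, and we take it within distance $\rho$ of this point. For $s\in[-\sigma,\sigma]^m$ let
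\[
M=M(\rho,s)=Z_+\cup\bigcup_{j=1}^m\bigl(R_j(s_j)\cup K_j\bigr).
\]
The corresponding $\overline\Omega$ is a smooth boundary connected sum of $m+1$ closed balls, so it is diffeomorphic to $\overline B$.

In the rest of the proof constants are independent of $\rho$ and $s$, and limits as $\rho\to0$ are uniform in $s$. If $v\in H^1_0(M)$, then $v(0,\cdot)$ is supported within distance $\rho$ of the points $\omega_j$. By the trace theorem in $Z$,
\begin{equation}\label{trace}
\|v(0,\cdot)\|_{L^1(S)}\le C\rho^{\frac{N-1}2}\|v\|_{H^1}.
\end{equation}

\smallskip
\emph{Step 3: approximate solutions.} Fix disjoint geodesic balls $\Gamma_j\subset S$ with centres $\omega_j$ and $\mu_1(\Gamma_j)>E+1$. Let
\[
U_j=R_j(s_j)\cup K_j\cup\bigl((0,2)\times\Gamma_j\bigr),\qquad E_j=\mu_1(U_j)\le\mu_1(R_j(s_j))<E+1 .
\]
Let $\phi_j>0$ be the first eigenfunction of $U_j$, normalized by $\int_S\phi_j(0,\cdot)=1$, and let $g_j>0$ be the first eigenfunction of $\Gamma_j$. The function $y(t)=\int_{\Gamma_j}\phi_j(t,\cdot)g_j$ satisfies $y''=(\mu_1(\Gamma_j)-E_j)y\ge0$ in $(0,2)$, $y(0)\le\max g_j$ and $y(2)=0$. Hence $y\le\max g_j$, and for every compact $\Gamma\subset\Gamma_j$
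\begin{equation}\label{L1}
\int_\Gamma\phi_j(t,\cdot)\le C_\Gamma,\qquad0\le t\le2 .
\end{equation}

Fix $\chi_j\in C_c^\infty([0,2)\times\Gamma_j)$ with $0\le\chi_j\le1$ and $\chi_j=1$ near $P_j$. Extend it by $1$ to $R_j(s_j)\cup K_j$ and by $0$ to the rest of $M$; for small $\rho$ it is smooth in $M$. By odd reflection across $\{t=0\}$, the restriction of $\phi_j$ to $Z_+$ extends to a solution in a fixed neighbourhood of the support of $\nabla\chi_j$. So \eqref{L1} and interior estimates give $|\phi_j|+|\nabla\phi_j|\le C$ on this support.

The functions $\psi_j=\chi_j\phi_j\in H^1_0(M)$ have disjoint supports. With $\q$ as in \eqref{form},
\begin{equation}\label{quasi}
\q(\psi_j,v)=(E_j-E)(\psi_j,v)+(f_j,v),\qquad v\in H^1_0(M),
\end{equation}
where $f_j=-2\nabla\chi_j\cdot\nabla\phi_j-\phi_j\Delta_Z\chi_j+\lambda_n1_{Z_+}\Pi_{<n}\psi_j$. The function $f_j$ is supported in $[0,2]\times S$. Since $\Pi_{<n}$ maps $L^1(S)$ into $L^\infty(S)$, we have
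\begin{equation}\label{errors}
\|f_j\|_\infty+\|\psi_j\|_{L^1(Z_+)}\le C .
\end{equation}
Moreover
\begin{equation}\label{energy}
\|\nabla\psi_j\|_2^2=E_j\|\psi_j\|_2^2+\|\phi_j\nabla\chi_j\|_2^2=E_j\|\psi_j\|^2_2+O(1).
\end{equation}
As $\|\psi_j(0,\cdot)\|_{L^1(S)}=1$, it follows from \eqref{trace} and \eqref{energy} that
\begin{equation}\label{large}
\|\psi_j\|_2\to\infty\qquad\text{as }\rho\to0 .
\end{equation}

\smallskip
\emph{Step 4: the limit $\rho\to0$.} Let $H=\{z\in H^1_0(M):(z,\psi_j)=0,\ j=1,\dots,m\}$. We claim that there is $c_1>0$ such that
\begin{gather}
E_j-\mu_1(R_j(s_j))\to0\qquad\text{as }\rho\to0,\label{eigconv}\\
\q(z,z)\ge c_1\|z\|_{H^1}^2\qquad\text{for }z\in H\text{ and small }\rho.\label{coercive}
\end{gather}
It is enough to argue along sequences $\rho\to0$, $s\to s^*$. Write $R_j^*=R_j(s_j^*)$. A bounded sequence of functions in $H^1_0(M(\rho,s))$ has a subsequence which converges weakly in $H^1(Z)$ and strongly in $L^2(\{t<2\})$. The limit vanishes a.e.\ outside $Z_+\cup\bigcup_jR_j^*$. Its trace on $\partial R_j^*\setminus\{P_j\}$ is therefore zero, and its restriction to $R_j^*$ belongs to $H^1_0(R_j^*)$.

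Apply this to $\psi_j/\|\psi_j\|_2$. The limit $\varphi_j$ has $L^2$ norm one and, by \eqref{errors} and \eqref{large}, it vanishes outside $R_j^*$. By \eqref{energy},
\[
\mu_1(R_j^*)\le\|\nabla\varphi_j\|_2^2\le\liminf E_j\le\limsup E_j\le\mu_1(R_j^*).
\]
This proves \eqref{eigconv} and shows that $\varphi_j$ is a first eigenfunction of $R_j^*$.

If \eqref{coercive} were false, there would be a sequence of functions $z\in H$ with $\|z\|_{H^1}=1$ and $\limsup\q(z,z)\le0$. By \eqref{garding} its limit $z^*$ does not vanish identically in $Z_-$, and $\int_{Z_-}(|\nabla z^*|^2-E|z^*|^2)\le0$. Since $z^*$ is orthogonal to every $\varphi_j$, this contradicts $\mu_2(R_j^*)>E$.

\smallskip
\emph{Step 5: choice of the parameters.} By \eqref{coercive} there is a unique $z_j\in H$ such that $w_j=\psi_j+z_j$ satisfies $\q(w_j,z)=0$ for all $z\in H$. By \eqref{quasi} this equation reads $\q(z_j,z)=-(f_j,z)$, so $\|z_j\|_{H^1}\le C$. By \eqref{trace}, $z_j(0,\cdot)\to0$ in $L^1(S)$, whereas $\psi_j(0,\cdot)$ is a probability density concentrating at $\omega_j$. Hence
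\[
A=\Bigl(\int_SY_i\,w_j(0,\cdot)\Bigr)_{i,j}\longrightarrow A^0\qquad\text{as }\rho\to0.
\]
For small $\rho$ put $a=A^{-1}e_m$ and $w=\sum_ja_jw_j$. Then $a\to a^0$ and
\begin{equation}\label{moments}
\Pi_{<n}w(0,\cdot)=0,\qquad\Pi_nw(0,\cdot)\ne0 .
\end{equation}
We have $(\psi_i,w)=a_i\|\psi_i\|_2^2$, and $(f_i,w)$ is bounded by \eqref{errors} and the bound on the $z_j$. So \eqref{a0}, \eqref{quasi}, \eqref{large} and \eqref{eigconv} give
\[
F_i(s):=\frac{\q(\psi_i,w)}{a_i\|\psi_i\|_2^2}=E_i-E+\frac{(f_i,w)}{a_i\|\psi_i\|_2^2}\longrightarrow\mu_1(R_i(s_i))-E .
\]
By \eqref{rooms} we can fix $\rho$ so small that, for every $i$, $F_i>0$ on the face $s_i=-\sigma$ and $F_i<0$ on the face $s_i=\sigma$.

The map $F=(F_1,\dots,F_m)$ is continuous. Indeed, after pulling back to $M(\rho,0)$ by the flows of the $\Xi_j$, all the forms depend continuously on $s$ in norm. So do $\phi_j$, because $E_j$ is simple, and then $z_j$, by \eqref{coercive}. The Poincar\'e--Miranda theorem \cite{Mir} states that a continuous map on a cube with these signs on opposite faces has a zero. We fix $s$ with $F(s)=0$.

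\smallskip
\emph{Step 6: conclusion.} Now $\q(w,\cdot)$ vanishes on $H$ and on every $\psi_i$, hence on $H^1_0(M)$. By \eqref{moments}, $v=1_{Z_+}\Pi_{<n}w$ belongs to $H^1_0(Z_+)\subset H^1_0(M)$. Then $\q(v,v)=\q(w,v)=0$, and $v=0$ by \eqref{garding}. The last term in \eqref{form} thus disappears, and $w$ is an eigenfunction with eigenvalue $E$. Its order is $n$ by \eqref{moments}.

Finally, suppose that $\tilde w$ is an eigenfunction with eigenvalue $E$ and order larger than $n$. Then $\q(\tilde w,\cdot)=0$. Writing $\tilde w=\sum_j\tilde a_jw_j+z$ with $z\in H$ we find $\q(z,z)=0$, so $z=0$. The condition on the order gives $A\tilde a=0$, whence $\tilde w=0$, which is impossible. Therefore $n_\Omega(D)=n$.
\end{proof}

\section{Rellich inequalities in general domains}

\subsection{A priori estimates}
The first lemma is the inequality in $\R^N$ proved in \cite{MSS}. We give a short proof, which also covers bounded measurable data when $p=\infty$.

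\begin{lem}\label{whole}
Let $1\le p\le\infty$ and $\delta\ne\pm\Rp\kappa_k$ for all $k\in\N_0$. Then \eqref{RZ} holds for all functions on $Z$ for which both sides are finite.
\end{lem}
\begin{proof}
Let $f=(D-\Delta_Z)w$, so that $(\kappa_k-\partial_t)(\kappa_k+\partial_t)\Pi_kw=\Pi_kf$. After conjugation with $e^{\delta t}$ the two factors become $\kappa_k\pm(\delta-\partial_t)$. They are injective on tempered distributions, and their inverses are convolutions with kernels of $L^1$ norm $|\Rp\kappa_k\pm\delta|^{-1}\le C$. The integral kernel of $\Pi_k$ is bounded by $C(1+k)^{N-2}$, hence
\[
\|\Pi_kw\|_{p,\delta}\le C(1+k)^{N-2}\|f\|_{p,\delta}.
\]
The operators $e^{\tau\partial_t^2}$ and $e^{\tau\Delta_Z}=e^{\tau\partial_t^2}e^{\tau\Delta_0}$ have norm at most $e^{\tau\delta^2}$ with respect to $\|\cdot\|_{p,\delta}$. The statement now follows from the identity, valid in the sense of distributions,
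\[
w=\int_0^1e^{\tau(\Delta_Z-D)}f\,d\tau+\sum_{k=0}^\infty e^{-D-\lambda_k}e^{\partial_t^2}\Pi_kw .
\]
\end{proof}

We shall use the interior estimate
\begin{equation}\label{interior}
\|\nabla w\|_{L^p((a,a+1)\times S)}\le C\bigl\||w|+|\Delta_Zw|\bigr\|_{L^p((a-1,a+2)\times S)} .
\end{equation}
It holds for all $1\le p\le\infty$, the gradient of the fundamental solution being locally integrable. The next lemma takes the place of boundary regularity.

\begin{lem}\label{compact}
Let $1\le p\le\infty$ and $\delta\in\R$.
\begin{itemize}
\item[(i)] The restriction map from $X_{p,\delta}$ to $L^p(M\cap\{t<3\})$ is compact.
\item[(ii)] If $w\in X_{p,\delta}$ and $\Delta_Zw=Dw$, then $w$ is a Dirichlet solution.
\end{itemize}
\end{lem}
\begin{proof}
Let $\Delta_V$ be the Laplacian on $V=M\cap\{t<5\}$ with form domain $H^1_0(V)$, and let $G=(1-\Delta_V)^{-1}$. The heat kernel of $V$ is symmetric, nonnegative and dominated by that of $Z$, see \cite{Gri}. Thus $e^{\tau\Delta_V}$ is a contraction in every $L^p(V)$, and its norm from $L^1$ to $L^\infty$ is at most $C(1+\tau^{-N/2})$. We have
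\[
G^k=\frac1{(k-1)!}\int_0^\infty\tau^{k-1}e^{-\tau}e^{\tau\Delta_V}\,d\tau .
\]
It follows that $G^k$ maps $L^1(V)$ into $L^\infty(V)$ for $k>N/2$. It also follows that $G$ differs from $e^{-2\eps}e^{\eps\Delta_V}Ge^{\eps\Delta_V}$ by at most $2\eps$ in the operator norm of $L^p(V)$. The latter operator factors through the compact operator $G$ of $L^2(V)$. So $G$ is compact in $L^p(V)$.

Let $\chi=\chi(t)$ be smooth, with $\chi=1$ for $t\le3$ and $\chi=0$ for $t\ge4$. For $w\in X_{p,\delta}$ put $g=(1-\Delta_Z)(\chi w)$. By \eqref{interior}, $w\mapsto g$ is bounded from $X_{p,\delta}$ to $L^p(V)$. Let $h\in C_c^\infty(V)$ and $v=Gh$. Then $v$ is smooth in $V$ and $\chi v\in{\cal D}(M)$. We use the definition of $X_{p,\delta}$ and integrate by parts in $(3,4)\times S$:
\begin{align*}
\int\chi w\,\Delta_Zv&=\int w\bigl(\Delta_Z(\chi v)-2\chi'\partial_tv-\chi''v\bigr)\\
&=\int v\bigl(\chi\Delta_Zw+2\chi'\partial_tw+\chi''w\bigr)=\int v\,\Delta_Z(\chi w).
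\end{align*}
Therefore $\int\chi w\,h=\int g\,Gh=\int h\,Gg$, that is
\begin{equation}\label{local}
\chi w=Gg .
\end{equation}
This proves (i). If $\Delta_Zw=Dw$, then $w$ is smooth in $M$ and \eqref{local} reads $\chi w=(1-D)G(\chi w)+Gh_0$ with $h_0\in C_c^\infty(V)$. Iterating more than $N/2$ times we find that $\chi w$ is bounded. Then $\chi w\in G(L^2(V))\subset H^1_0(V)$, which gives (ii).
\end{proof}

\subsection{Main result}

\begin{teo}\label{criterion}
Let $N\ge2$, $1\le p\le\infty$, $\alpha,b,c\in\R$, and let $\Omega$ be any bounded domain containing the origin.
\begin{itemize}
\item[(i)] If $D\notin{\cal E}(\Omega)$, then \eqref{R} holds in $D_{p,\alpha}(\Omega)$ if and only if \eqref{ball} is satisfied.
\item[(ii)] If $D\in{\cal E}(\Omega)$, then \eqref{R} holds in $D_{p,\alpha}(\Omega)$ if and only if \eqref{trapped} is satisfied with $n=n_\Omega(D)$.
\end{itemize}
The same is true with ${\cal D}(\Omega)$ in place of $D_{p,\alpha}(\Omega)$.
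\end{teo}
\begin{proof}
Put $\delta_\Omega=-\Rp\kappa_0$ in case (i) and $\delta_\Omega=\kappa_{n_\Omega(D)}$ in case (ii). In both cases the stated conditions mean
\begin{equation}\label{cond}
\delta>\delta_\Omega\qquad\text{and}\qquad\delta\ne\pm\Rp\kappa_k\quad\forall\,k\in\N_0 .
\end{equation}

We first show that they are necessary. The values $\pm\Rp\kappa_k$, which include $\delta_\Omega$, are excluded by Proposition \ref{counter}(i). If $\delta<\delta_\Omega$ we apply Proposition \ref{counter}(ii), to the function of Lemma \ref{zeta} in case (i) and to an eigenfunction of order $n_\Omega(D)$ in case (ii).

Assume now \eqref{cond}. Let $\eta=\eta(t)$ be smooth, with $\eta=0$ for $t\le1$ and $\eta=1$ for $t\ge2$. Lemma \ref{whole} applied to $\eta w$, together with \eqref{interior} for $a=1$, yields
\begin{equation}\label{apriori}
\|w\|_{p,\delta}\le C\bigl(\|(\Delta_Z-D)w\|_{p,\delta}+\|w\|_{L^p(M\cap\{t<3\})}\bigr),\qquad w\in X_{p,\delta}.
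\end{equation}
If \eqref{RZ} fails, there are $w_i\in X_{p,\delta}$ with $\|w_i\|_{p,\delta}=1$ and $\|(\Delta_Z-D)w_i\|_{p,\delta}\to0$. By Lemma \ref{compact}(i) and \eqref{apriori} applied to differences, a subsequence converges in $X_{p,\delta}$ to some $w\ne0$ with $\Delta_Zw=Dw$. Taking the real or the imaginary part, we may assume that $w$ is real. It is a Dirichlet solution by Lemma \ref{compact}(ii).

For $t>0$, $\Pi_kw$ solves $y''=(D+\lambda_k)y$, and $e^{\delta t}\Pi_kw\in L^p(Z_+)$. Note that $\delta>-\Rp\kappa_0$. If $D+\lambda_k>0$, then $\delta+\kappa_k>0$, so $\Pi_kw$ contains no term in $e^{\kappa_kt}$. If $D+\lambda_k\le0$, then $\Rp\kappa_0=0$ and $\delta>0$, so $\Pi_kw$, which is trigonometric or affine in $t$, vanishes. By Lemma \ref{order}, $w$ is an eigenfunction. This is impossible in case (i). In case (ii), let $n$ be the order of $w$. Since $\|w\|_{p,\delta}<\infty$, \eqref{asympt} gives $\delta\le\kappa_n\le\delta_\Omega$, contrary to \eqref{cond}.
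\end{proof}

Together with Section 3 this gives the complete classification.

\begin{teo}\label{main}
Let $N\ge2$, $1\le p\le\infty$ and $b,c\in\R$, and consider bounded domains $\Omega$ containing the origin.
\begin{itemize}
\item[(i)] If $D\ge D_N$, then in every $\Omega$ the inequality \eqref{R} is equivalent to \eqref{ball}.
\item[(ii)] If $D<D_N$, then in every $\Omega$ the inequality \eqref{R} is equivalent either to \eqref{ball} or to \eqref{trapped} for some $n$ with $D+\lambda_n>0$. Each of these possibilities occurs in a smooth domain diffeomorphic to a ball, which can be chosen independently of $p$.
\item[(iii)] For a fixed $\Omega$, the values of $D$ for which \eqref{R} is not equivalent to \eqref{ball} form a set with no finite accumulation point. This set is empty if $\Omega$ is star-shaped with respect to the origin, and for generic $\Omega$ in the sense of Proposition \ref{generic}.
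\end{itemize}
In particular, for a given $\alpha$, \eqref{R} holds in all bounded domains containing the origin if and only if \eqref{ball} is satisfied and $D\ge D_N$.
\end{teo}
\begin{proof}
Combine Theorem \ref{criterion} with Proposition \ref{plane} for (i), with Theorem \ref{construction} and Proposition \ref{star} for (ii), and with Propositions \ref{finite}, \ref{star} and \ref{generic} for (iii). For the last assertion, note that $\Omega=B$ makes \eqref{ball} necessary, and that any given $\alpha$ violates \eqref{trapped} when $n$ is large.
\end{proof}

For the Schr\"odinger operator $\Delta-b|x|^{-2}$ the condition $D\ge D_N$ reads $b\ge-(N-2)^2/4$ if $N\ge3$, and $b\ge-1/4$ if $N=2$. Thus the threshold is given by the Hardy constant except in the plane. For the Laplacian we have $\kappa_k=\frac{N-2}2+k$, and we obtain the following statement.

\begin{cor}
Let $1\le p\le\infty$ and let $\Omega$ be any bounded domain containing the origin. The inequality $\||x|^\alpha\Delta u\|_p\ge C\||x|^{\alpha-2}u\|_p$ holds in $D_{p,\alpha}(\Omega)$ if and only if $\alpha<N(1-\frac1p)$ and $\alpha\ne2-\frac Np-k$ for all $k\in\N_0$.
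\end{cor}

\subsection{Rellich inequalities in exterior domains}
Let $V\subset\R^N$ be a domain whose complement is a compact neighbourhood of the origin. We define $D_{p,\alpha}(V)$ as in Section 2, with test functions vanishing near infinity.

\begin{prop}
Let $1\le p\le\infty$ and $\Omega=\{0\}\cup\{x/|x|^2:x\in V\}$. Then \eqref{R} holds in $D_{p,\alpha}(V)$ if and only if $2\alpha_p-\alpha$ satisfies the conditions of Theorem \ref{criterion} for $\Omega$.
\end{prop}
\begin{proof}
The reflection $t\mapsto-t$ exchanges the subsets of $Z$ which correspond to $V$ and to $\Omega$. It commutes with $\Delta_Z$ and changes $\delta$ into $-\delta$ in \eqref{RZ}.
\end{proof}

\end{document}
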